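\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\supp}{\mathrm{supp}}

\title{A short proof that minimal codes are asymptotically good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfarano, Borello and Neri showed that minimal linear codes are asymptotically good over every finite field $\Fq$. We give a short self-contained proof. A code of dimension $k$ fails to be minimal exactly when $q$ hyperplanes of a pencil cover the columns of its generator matrix. A line covered by $q$ hyperplanes lies in one of them, and it follows at once that some $2k$ lines escape all these coverings. The resulting codes have rate $\frac{1}{2(q+1)}$ and relative distance at least $\frac16$, for every $q$.
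\end{abstract}

\section{Introduction}

A linear code over $\Fq$ is \emph{minimal} when the supports of two linearly independent codewords are never nested. Interest in this property goes back to decoding and to Massey's secret sharing scheme \cite{AB,Massey}. Geometrically, minimal codes correspond to the cutting, or strong, blocking sets of a projective space \cite{ABN,TQLZ}.

In \cite[Theorem 4.8]{ABN}, Alfarano, Borello and Neri proved that minimal codes are asymptotically good (see also \cite{CMP}). Their proof has two parts. The first is the inequality $d\geq k+q-2$ for $[n,k,d]_q$ minimal codes, which they obtain by applying the Singleton bound to a punctured code. The second is quoted from Chabanne, Cohen and Patey \cite{CCP}: there are arbitrarily long minimal codes of any rate up to
$$R_q:=\frac12\log_q\frac{q^2}{q^2-q+1}.$$
The rate and the relative distance guaranteed in this way both decay like $1/(2q\ln q)$.

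Later work gives a stronger form of the theorem, with rate of order $1/q$ and relative distance bounded below independently of $q$. For the rate, H\'eger and Nagy \cite{HN} introduced unions of random lines, which they analyzed through estimates on Gaussian coefficients. Their bound was refined in \cite{BDGP}, by enumerating subspaces disjoint from an affine flat, and in \cite{outer}, by field reduction. For the distance, one uses $d\geq(q-1)(k-1)+1$, which rests on the polynomial method through the theorem of Jamison or that of Alon and F\"uredi \cite{ABNR,HN,TQLZ}. There are also explicit constructions, for example from algebraic geometry codes and expander graphs \cite{ABDN,BB}.

In this paper we prove this stronger form from the definitions, using no earlier result. We call \emph{fan} the union of $q$ hyperplanes of a pencil in $PG(k-1,q)$. There are fewer than $q^{2k}$ fans, and by the pigeonhole principle a random line lies in a given one with probability at most $q\cdot q^{-2}$. Hence some $2k$ lines lie in no common fan. This one property gives the dimension, the minimality and the distance of the associated code. No enumeration of subspaces, logarithmic estimate, Singleton bound or polynomial method is needed.

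Several ingredients are not new. The argument is a union bound, as in \cite{CCP}, and the use of random lines is due to \cite{HN}. The complements of fans appear in \cite[Proposition 3.5]{HN}, and our pigeonhole step is a geometric form of the description of outer minimal codewords in \cite{outer} (see also \cite{AL}). The distance step adapts to lines the classical proof that intersecting codes satisfy $d\geq k$ \cite{BSS,CL}. Our contribution is to count by fans, which removes the computations. If only positive constants are wanted, random points and $d\geq k$ already give a short proof, and the saving is modest. The main saving is in the stronger form.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:fans} expresses minimality through fans. Section \ref{sec:bounds} contains the main result, Theorem \ref{thm:good}, which depends only on Lemma \ref{lem:fan} and Theorem \ref{thm:lines}. In Subsection \ref{sub:constants} we also recover both quantitative ingredients of \cite{ABN} and the bound of \cite{outer,BDGP}. Section \ref{sec:concl} states an open problem.

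\section{Preliminaries}\label{sec:prelim}

\subsection{Linear codes}

For $c\in\Fq^n$ we write $\supp(c)=\{i\mid c_i\neq0\}$, and we call $|\supp(c)|$ the \emph{weight} of $c$. An $[n,k,d]_q$ \emph{code} is a subspace $\C\subseteq\Fq^n$ of dimension $k$ whose least nonzero weight is $d$. Thus $\C=\{uG\mid u\in\Fq^k\}$ for a $k\times n$ \emph{generator matrix} $G$ of rank $k$. The code is \emph{non-degenerate} if $G$ has no zero column.

\begin{definition}
A code is \emph{minimal} if it contains no linearly independent $c,c'$ with $\supp(c)\subseteq\supp(c')$.
\end{definition}

\begin{definition}
A family of codes over $\Fq$ is \emph{asymptotically good} if one can choose in it an $[n,k_n,d_n]_q$ code for each $n\geq1$ so that
$$R:=\liminf_{n\to\infty}\frac{k_n}{n}>0\qquad\text{and}\qquad\delta:=\liminf_{n\to\infty}\frac{d_n}{n}>0.$$
\end{definition}

\subsection{Projective spaces}

From now on $k\geq2$. The \emph{points}, \emph{lines} and \emph{hyperplanes} of $PG(k-1,q)$ are the subspaces of $\Fq^k$ of dimension $1$, $2$ and $k-1$. Every hyperplane has the form $u^\perp=\{x\in\Fq^k\mid u\cdot x=0\}$ with $u\neq0$, and the weight of $uG$ is the number of columns of $G$ outside $u^\perp$. A line has $q+1$ points, and a hyperplane contains either all of them or exactly one.

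\section{Fans and minimal codes}\label{sec:fans}

A subspace of codimension $2$ lies in $q+1$ hyperplanes, which form a pencil. We consider the union of all of them but one.

\begin{definition}
The \emph{fan} of two linearly independent vectors $u,v\in\Fq^k$ is
$$F(u,v):=\bigcup_{\lambda\in\Fq}(u-\lambda v)^\perp .$$
\end{definition}

\begin{lemma}\label{lem:fan}
A $k\times n$ matrix $G$ generates a minimal code of dimension $k$ if and only if no fan contains all its columns.
\end{lemma}

\begin{proof}
The equation $u\cdot x=\lambda\,(v\cdot x)$ has a solution $\lambda$ unless $u\cdot x\neq0$ and $v\cdot x=0$. So $F(u,v)$ contains all the columns if and only if $\supp(uG)\subseteq\supp(vG)$. This proves the claim when $G$ has rank $k$. If the rank is smaller, the columns lie in a hyperplane, hence in a fan.
\end{proof}

\begin{remark}
For the same reason, a set of points $\M$ lies in $F(u,v)$ if and only if $\M\cap v^\perp\subseteq\M\cap u^\perp$. The sets lying in no fan are therefore the cutting blocking sets, and Lemma \ref{lem:fan} is the characterization of \cite{ABN,TQLZ} written as a covering condition.
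\end{remark}

\section{Length and distance of minimal codes}\label{sec:bounds}

We now find few lines whose union lies in no fan, and read off the parameters of their code.

\begin{theorem}\label{thm:lines}
For every prime power $q$ and every $k\geq2$, there is a non-degenerate $[2k(q+1),k,d]_q$ minimal code with $d\geq qk/2$.
\end{theorem}

\begin{proof}
Pick two vectors of $\Fq^k$ independently and uniformly at random, and let $\ell$ be a line containing both (the first in a fixed order, if there are several). If $\ell$ lies in a given fan, then two of its $q+1$ points lie in the same one of the $q$ hyperplanes, which therefore contains $\ell$ and both vectors. This has probability at most $q\cdot q^{-2}=q^{-1}$. Hence $2k$ lines chosen independently in this way all lie in the given fan with probability at most $q^{-2k}$. There are fewer than $q^{2k}$ fans, so some lines $\ell_1,\ldots,\ell_{2k}$ lie in no common fan.

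Let $G$ have one nonzero column for each point of each $\ell_i$, keeping repetitions. By Lemma \ref{lem:fan}, it generates a minimal code of length $2k(q+1)$ and dimension $k$.

A nonzero codeword $uG$ has weight $qt$, where $t\geq1$ is the number of indices $i$ with $\ell_i\not\subseteq u^\perp$. If $2t<k$, these $t$ lines lie in a hyperplane $w^\perp$, necessarily different from $u^\perp$. Then all the $\ell_i$ lie in $u^\perp\cup w^\perp\subseteq F(u,u-w)$, a contradiction. Thus $t\geq k/2$.
\end{proof}

\subsection{Asymptotic performance}

It only remains to fill in the other lengths.

\begin{theorem}\label{thm:good}
Over every finite field $\Fq$, the family of minimal codes is asymptotically good. More precisely, it contains a sequence of non-degenerate codes, one of each length, with
$$R=\frac{1}{2(q+1)}\qquad\text{and}\qquad\delta\geq\frac{q}{4(q+1)}\geq\frac16 .$$
\end{theorem}

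\begin{proof}
For $n\geq4(q+1)$, apply Theorem \ref{thm:lines} with $k=\lfloor n/(2q+2)\rfloor$ and repeat a column until the length is $n$. This preserves dimension and minimality and decreases no weight. For the finitely many smaller $n$, take the repetition code.
\end{proof}

\begin{remark}
Every minimal code satisfies $n\geq(q+1)(k-1)$ \cite[Theorem 2.14]{ABNR}, so this rate is within a factor $2$ of the best possible. The parameters are not records: for instance, the bound $d\geq(q-1)(k-1)+1$ of \cite[Theorem 2.8]{ABNR} shows that the same codes have $\delta\geq\frac{q-1}{2(q+1)}$.
\end{remark}

\subsection{Recovering the known constants}\label{sub:constants}

This subsection is not needed for Theorem \ref{thm:good}. It shows that nothing quantitative in the proof of \cite{ABN} is lost by working with fans. This matters for $q=2$, where $R_2\approx0.2075$ exceeds $1/6$. We begin with the general distance bound, \cite[Theorem 4.3]{ABN}.

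\begin{proposition}\label{prop:distance}
Every $[n,k,d]_q$ minimal code with $k\geq2$ satisfies $d\geq k+q-2$.
\end{proposition}

\begin{proof}
Suppose that $uG$ has weight $d\leq k+q-3$, and let $x_1,\ldots,x_d$ be the columns outside $u^\perp$. Choose $w\neq0$ orthogonal to the first $\min\{d,k-1\}$ of them. It is not a multiple of $u$, because $u\cdot x_1\neq0$. At most $q-2$ of the ratios $(w\cdot x_j)/(u\cdot x_j)$ are nonzero, so the ratios miss some $\mu\in\Fq$. Then $v=w-\mu u$ is orthogonal to no $x_j$, and $F(u,v)$ contains every column. This contradicts Lemma \ref{lem:fan}.
\end{proof}

Computing the probabilities more precisely gives the existence bound of \cite{CCP} for points, and that of \cite{outer,BDGP} for lines.

\begin{proposition}\label{prop:constants}
Let $k\geq2$. A non-degenerate minimal code of length $n$ and dimension $k$ over $\Fq$ exists in each of the following cases:
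\begin{enumerate}
\item $k\leq R_q\,n$;
\item $n=m(q+1)$ for an integer $m$ with $2k\leq m\log_q\frac{q^4}{q^3-q+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A fan misses exactly $(q-1)q^{k-2}$ of the $q^k-1$ nonzero vectors. So it contains a uniformly random point with probability at most $p_1:=(q^2-q+1)/q^2$.

Any two of the $q$ hyperplanes of $F(u,v)$ meet in $u^\perp\cap v^\perp$. So two random vectors lie in a common one with probability
$$p_2:=q^{-4}+q\,(q^{-2}-q^{-4})=\frac{q^3-q+1}{q^4},$$
and the random line in the proof of Theorem \ref{thm:lines} lies in the fan with probability at most $p_2$.

The two hypotheses say that $q^{2k}p_1^{\,n}\leq1$ and $q^{2k}p_2^{\,m}\leq1$, respectively. As there are fewer than $q^{2k}$ fans, some $n$ points, respectively some $m$ lines, lie in no common fan. Lemma \ref{lem:fan} concludes the proof.
\end{proof}

For $0<R\leq R_q$, take $k=\lfloor Rn\rfloor$ in the first case and apply Proposition \ref{prop:distance}. This gives minimal codes of asymptotic rate $R$ with $\delta\geq R$, which are the parameters obtained in \cite{ABN}.

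\section{Conclusions and open problems}\label{sec:concl}

A union of lines that lies in no fan gives a minimal code whose distance is linear in its dimension, and $2k$ lines are enough over every finite field. The proof does not find these lines efficiently, since the number of fans is exponential in $k$. For $q\geq2k-3$, Fancsali and Sziklai \cite{FS} gave an explicit set of $2k-3$ lines with this property.

\medskip
\noindent\textbf{Problem.} For fixed $q$, can one construct, deterministically and in time polynomial in $k$, a set of at most $2k$ lines of $PG(k-1,q)$ lying in no common fan?

\end{document}
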